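\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\KK}{\mathbf{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{{\overline{\partial}}}
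\newcommand{\hLambda}{\widehat{\Lambda}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}

\title{Minimal Models for Bigraded Differential Algebras\\ without Simple Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove simple connectivity from the theory of minimal models of cbba's. Every Dolbeault connected cbba, in particular that of a compact connected complex manifold, has a minimal model made of power series, unique up to isomorphism. Polynomials suffice for all compact K\"ahler manifolds, and we determine exactly when a connected minimal model exists. In general polynomials do not suffice: existence fails for a compact complex threefold, and uniqueness fails for finitely generated algebras. We also characterize formality by a single grading automorphism, with no finiteness or simple connectivity assumption.
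\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This paper aims to settle the existence and uniqueness of minimal models for cbba's (commutative bigraded bidifferential algebras) which are not simply connected. For cdga's, Sullivan \cite{Sul} needs only that the cohomology be connected. For cbba's, Stelzig \cite{Ste} and Hu \cite[\S2.7]{Hu} prove existence and uniqueness when the Aeppli cohomology satisfies $H_A^0=\KK$ and $H_A^1=0$. The second condition excludes every manifold with $b_1>0$, and even simply connected ones such as the Calabi--Eckmann manifold $S^3\times S^3$.

Without it, connected models may or may not exist \cite{Ste}, so one has to admit generators of degree zero. Sopena-Gilboy \cite{SG} has since proved a homotopy transfer theorem free of connectivity assumptions. It gives higher operations on cohomology rather than a free algebra on the dual homotopy, and we know of no general existence theorem for the latter beyond \cite{Ste,Hu}.

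We work with augmented cbba's which are \emph{Dolbeault connected}: the augmentation ideal has no $\del$-, $\delbar$- or $d$-cohomology in degrees $\le0$. For a connected complex manifold this says that holomorphic functions are constant. A minimal model is a free cofibrant model on which $\del\delbar$ is decomposable. We prove the following.
\begin{enumerate}[(i)]
\item Every such cbba has a \emph{complete} minimal model, in which power series replace polynomials. It is unique up to isomorphism and determines the homotopy type (Theorem~\ref{complete-model}). Every map between such cbba's has a unique relative complete model (Theorem~\ref{relative-model}). For complex manifolds the hypothesis is also necessary.
\item A connected minimal model exists if and only if the dual homotopy vanishes in degree zero, and it is then unique (Theorem~\ref{connected-model}). This covers compact manifolds with abelian fundamental group or with $b_1\le1$. If $b_1=0$ the model is nilpotent.
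\item Every Dolbeault connected $\del\delbar$-algebra, and so every compact connected K\"ahler manifold, has a nilpotent polynomial minimal model, unique up to isomorphism (Theorem~\ref{ddbar-model}).
\item Completion cannot be avoided. There is a compact complex threefold with no polynomial minimal model at any of its points (Theorem~\ref{no-existence}). There are two finitely generated nilpotent minimal cbba's with $H_A^0=\KK$ which are quasi-isomorphic but not isomorphic (Theorem~\ref{no-uniqueness}).
\end{enumerate}
Thus both halves of the theorem of Stelzig and Hu become false if $H_A^1=0$ is deleted, even when generators of degree zero are allowed, and completion restores both. A connected free algebra is its own completion, so (i) returns their model in their case. As an application, Theorem~\ref{formality} frees the formality criterion of \cite[\S3.2]{Hu} from its finiteness and simple connectivity assumptions.

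We attach generators by Hu's tautological extension. The main change is that we measure connectivity by the three cohomologies $H_\del,H_\delbar,H_d$ instead of $H_A$. In this measure even the generators of degree zero count positively, which is why completion does not change the homotopy type.

\section{Order and weight of bicomplexes}

The ground field $\KK$ has characteristic zero. Bicomplexes are $\ZZ^2$-graded with no boundedness condition, and degree means total degree. The operator $d=\del+\delbar$ acts on the direct sum of all bidegrees. The letter $D$ stands for any one of $\del,\delbar,d$.

\subsection{Preliminaries}
A quasi-isomorphism is a map inducing isomorphisms on
\[
H_{BC}=(\ker\del\cap\ker\delbar)/\im\del\delbar\quad\text{and}\quad H_A=\ker\del\delbar/(\im\del+\im\delbar).
\]
A bicomplex is \textbf{contractible} if it is a direct sum of squares $\langle t,\del t,\delbar t,\del\delbar t\rangle$, and \textbf{minimal} if $\del\delbar=0$. Let $\bullet^{p,q}$ denote $\KK$ placed in bidegree $(p,q)$. We use the following facts from \cite[\S1]{Ste}; as noted there, the algebraic results of that paper hold over $\KK$.
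\begin{itemize}
\item The contractible bicomplexes are the projective objects and also the injective ones. Tensoring one with any bicomplex gives another. Every bicomplex is the direct sum of a contractible one and a minimal one, its \textbf{minimal part}.
\item A map is null-homotopic if it factors through a contractible bicomplex, or equivalently has the form $[\del,[\delbar,\iota]]$. Quasi-isomorphisms are the homotopy equivalences. The homotopy category is triangulated, compatibly with $\otimes$, and we write $[V,W]$ for its morphisms and $V[1]$ for the shift.
\item Short exact sequences give distinguished triangles, and $\Ext^1(V,W)=[V[-1],W]$. For $U\subset V$ the sequence $H_A^kV\to H_A^k(V/U)\to H_{BC}^{k+2}U$ is exact.
\item $[\bullet^{p,q},V]=H_{BC}^{p,q}V$. The minimal part of $\bullet^{p,q}[j]$ is a zig-zag with $|j|+1$ basis elements in degree $p+q-j$ and $|j|$ more, which lie one degree lower if $j>0$ and one degree higher if $j<0$.
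\end{itemize}
If $V$ is minimal and $R=\im\del+\im\delbar$, then $H_AV=V/R$ and $H_{BC}V=\ker\del\cap\ker\delbar\supset R$. Hence a quasi-isomorphism between minimal bicomplexes is an isomorphism.

\subsection{Order}
\begin{lemma}\label{two-ends}
Suppose $H_\del^kV=H_\delbar^kV=0$. Then $H_{BC}^{p,q}V\to H_d^{k+1}V$ is injective for $p+q=k+1$. If also $H_d^{k+1}V=0$, then $H_A^kV=0$.
\end{lemma}
\begin{proof}
We may assume $V$ minimal. Write $V^k=U\oplus R^k$ with $U$ bigraded. Then $dV^k=dU$, and by hypothesis $\del$ and $\delbar$ are injective on $U$. Let $0\ne u\in U$, and let $u',u''$ be its nonzero components of least and greatest first index. Then $\delbar u'$ and $\del u''$ are nonzero components of $du$ in different bidegrees. So no nonzero bihomogeneous element of $V^{k+1}$ is $d$-exact, which is the first claim. If $H_d^{k+1}V=0$, it follows that $\del U\subset H_{BC}^{k+1}V=0$, so $U=0$.
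\end{proof}

\begin{definition}[order]
We write $\ord V\ge k$ if $H_D^iV=0$ for all $i<k$ and all three $D$.
\end{definition}

Each $H_D$ has long exact sequences, commutes with filtered colimits and satisfies the K\"unneth formula. In particular, lower bounds on the order add under tensor products. Lemma~\ref{two-ends}, applied to $V$ and to a mapping cone, gives:

\begin{corollary}\label{three}
If $\ord V\ge k$, then the minimal part of $V$ lies in degrees $\ge k-1$. A map is a quasi-isomorphism iff it is an isomorphism on $H_\del$, $H_\delbar$ and $H_d$.
\end{corollary}

\begin{lemma}\label{approximation}
Let $V=F^0\supset F^1\supset\cdots$ be sub-bicomplexes with $V=\varprojlim V/F^n$ in each bidegree. If $H_A^k(F^n/F^{n+1})=0$ for all $n$, then $H_A^kV=0$.
\end{lemma}
\begin{proof}
Let $x\in F^n$ be bihomogeneous of degree $k$ with $\del\delbar x=0$. There are $a,b\in F^n$ with $x-\del a-\delbar b\in F^{n+1}$, and this element is again $\del\delbar$-closed. Iterate and sum the corrections.
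\end{proof}

\subsection{Weight}
\begin{definition}[purity]
A bicomplex has \textbf{type} $(n,k)$ if it is quasi-isomorphic to a direct sum of bicomplexes $\bullet^{p,q}[n-k]$ with $p+q=n$. It is \textbf{pure of weight} $n$ if it is quasi-isomorphic to a direct sum of bicomplexes of types $(n,k)$, $k\in\ZZ$.
\end{definition}

Let $V$ have type $(n,k)$. Then $H_dV$ lies in degree $k$, and vanishes only if $V$ is contractible. If $k\le n$, the minimal part lies in degrees $k-1,k$ and $H_{BC}V$ lies in degree $k$. If $k>n$, then $H_{BC}V$ lies in degree $k+1$. Types add under tensor products.

\begin{lemma}\label{pure}
\begin{enumerate}[(i)]
\item Let $V,V'$ have types $(n,k),(n',k')$. Then $[V,V']=0$ if $k'>k$, or if $k'=k$ and $n'<n$.
\item Purity of weight $n$ is preserved by shifts, cones, extensions and direct summands.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), shift and decompose $V$ so that $k=n$ and $V=\bullet^{p,q}$. Then $[V,V']=H_{BC}^{p,q}V'$, while in both cases $H_{BC}V'$ lies in a degree $>n$.

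The same computation shows that the objects $\bullet^{p,n-p}[j]$, for fixed $n$, have only scalar endomorphisms and no maps to one another. Since $H_{BC}$ commutes with direct sums, the pure objects of weight $n$ form, up to homotopy, the category of vector spaces graded by $(p,j)$. There idempotents split, and every map is the direct sum of an isomorphism and a zero map. This gives (ii).
\end{proof}

\section{Minimal models of cbba's}

All cbba's and maps are augmented unless we say otherwise. We write $\cA^+$ for the augmentation ideal and $Q\cA=\cA^+/(\cA^+)^2$. The generators of a free cbba $\Lambda V$ are taken in the augmentation ideal, and $\Lambda V$ is \textbf{connected} if they have positive degree. The algebra $\cA_X$ of forms on a complex manifold is augmented by evaluation at a point.

\begin{definition}
A cbba $\cA$ is \textbf{Dolbeault connected} if $\ord\cA^+\ge1$, and \textbf{Aeppli connected} if $H_A^{\le0}\cA^+=0$.
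\end{definition}
The second condition implies the first, and holds for compact connected complex manifolds by the maximum principle.

\subsection{Cofibrant algebra}
A free cbba is \textbf{nilpotent} if its generators have a well-ordered bihomogeneous basis such that $\del v,\delbar v$ are polynomials in the basis elements preceding $v$. This is the terminology of \cite{Ste}; it corresponds to ``generalized nilpotent'' in \cite{Hu}. Nilpotent extensions of a cbba are defined in the same way.

By \cite[\S2]{Ste}, cbba's form a model category with the quasi-isomorphisms as weak equivalences and the surjections as fibrations. Nilpotent extensions are cofibrations, and every map is a nilpotent extension followed by a quasi-isomorphism. A cbba is cofibrant iff every surjective quasi-isomorphism onto it has a section, so cofibrancy does not depend on the augmentation.

Any quasi-isomorphism $\cB\to\cA$ extends to a surjective one $\cB\otimes\Lambda P\to\cA$, where $P$ is a contractible bicomplex mapping onto $\cA^+$. We recall how this gives the invariance of indecomposables.

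\begin{lemma}[cf.\ \cite{Ste}]\label{Q}
A quasi-isomorphism $f:\cN\to\cN'$ of cofibrant cbba's induces a quasi-isomorphism $Qf$.
\end{lemma}
\begin{proof}
Compose a section of $\cN\otimes\Lambda P\to\cN'$ with the projection to $\cN$. This is a quasi-isomorphism $g$ such that $Qf\circ Qg-\mathrm{id}$ factors through $P$. So $Qg$ is a right homotopy inverse of $Qf$. For the same reason $Qg$ has a right homotopy inverse, and hence both are homotopy equivalences.
\end{proof}

\begin{definition}
The \textbf{dual homotopy} $\pi(\cA)$ is the minimal part of $Q\cN$, for any quasi-isomorphism $\cN\to\cA$ with $\cN$ cofibrant. A \textbf{minimal model} of $\cA$ is a quasi-isomorphism $\cM\to\cA$ with $\cM$ free and cofibrant and $Q\cM$ minimal.
\end{definition}
The generators of any minimal model are thus isomorphic to $\pi(\cA)$. Example~\ref{non-nilpotent} explains why we ask for cofibrancy instead of nilpotency, as \cite{SG} does for operads.

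\subsection{Hirsch extension}\label{attach}
Here is the form of the tautological extension \cite[\S2.1]{Hu} that we need. Let $\varphi:\cN\to\cA$ be a map with $\cN$ nilpotent, and let $K\subset\cN^+$, $L\subset\cA^+$ be sub-bicomplexes with $\varphi K\subset L$. Embed $K$ in a contractible $I$. Let $C$ be the minimal part of $(L\oplus I)/K$, that is, of the cone of $K\to L$, and let $E$ be its preimage in $L\oplus I$. We get an exact sequence
\[
0\to K\to E\to C\to0
\]
and a quasi-isomorphism $E\to L$ extending $\varphi$. To \textbf{attach} a sub-bicomplex $V\subset C$, with preimage $E_V\subset E$, is to form the nilpotent cbba
\[
\cN'=\cN\otimes_{\Lambda K}\Lambda E_V\cong\cN\otimes\Lambda V
\]
with its induced map to $\cA$. Unless specified, $K=\cN^+$ and $L=\cA^+$. In that case let $C'$ be the minimal part of the new cone. The natural map $C\to C'$ factors, up to homotopy, through $C/V$, and the maps $E_V\subset\cN'^+\to\cA^+$ give a distinguished triangle
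\begin{equation}\label{triangle}
S\to C/V\to C',\qquad S=\cN'/(\cN\oplus V).
\end{equation}

Let $\Lambda(V_1\oplus V_2\oplus\cdots)$ be built by successive attachments. Well-order the multidegrees $(m_1,m_2,\dots)$ by comparing the last entries in which they differ. The attaching maps lower the multidegree. So any subquotient bicomplex which is a sum of multidegree components has a well-ordered filtration whose quotients are the corresponding tensor products $\bigotimes_j\Lambda^{m_j}V_j$. We call these its \textbf{pieces}. Note that $\Lambda^mV$ is a direct summand of $V^{\otimes m}$.

\begin{proposition}\label{first-model}
For a Dolbeault connected $\cA$ there is a quasi-isomorphism $\cN\to\cA$ with $\cN$ nilpotent and generated in degrees $\ge0$, such that $(\cN^+)^n$ and $(\cN^+)^n/(\cN^+)^{n+1}$ have order $\ge n$ for every $n$.
\end{proposition}
\begin{proof}
Start from $\cN_0=\KK$ and obtain $\cN_j$ from $\cN_{j-1}$ by attaching all of $V_j=C$. Then $V_1\simeq\cA^+$ has order $\ge1$. Suppose $V_1,\dots,V_j$ have order $\ge1$. The pieces of $S=\cN_j/(\cN_{j-1}\oplus V_j)$ have at least two factors, so $\ord S\ge2$. By \eqref{triangle}, $V_{j+1}\simeq S[1]$ has order $\ge1$.

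Thus every $V_j$ has order $\ge1$, and lies in degrees $\ge0$ by Corollary~\ref{three}. Put $\cN=\bigcup\cN_j$. The map $\cN\to\cA$ is the union of the quasi-isomorphisms $\cN_{j-1}\oplus V_j\to\cA$, so it is one. The estimates hold because the pieces involved have at least $n$ factors.
\end{proof}

\subsection{Completion}
Put $\hLambda V=\prod_m\Lambda^mV$, the product being taken in each bidegree, and $F^n=\prod_{m\ge n}\Lambda^mV$. A \textbf{complete cbba} is an algebra $\hLambda V$ with differentials preserving every $F^n$. Maps of complete cbba's are required to preserve the $F^n$, and for these algebras $Q$ means $F^1/F^2$. A free cbba $\cN$ has a completion $\widehat\cN$, to which every map from $\cN$ to a complete cbba extends. If $\cN$ is connected, then $\widehat\cN=\cN$.

\begin{lemma}\label{complete-maps}
Let $f$ be a map of complete cbba's. If $Qf$ is an isomorphism, resp.\ a quasi-isomorphism, then so is $f$.
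\end{lemma}
\begin{proof}
On $F^n/F^{n+1}$ the map is $\Lambda^nQf$. This gives the first claim, and Lemma~\ref{approximation} applied to the cone gives the second.
\end{proof}

\begin{theorem}[convergence]\label{convergence}
If $\cN$ is free, cofibrant and Dolbeault connected, then $\cN\to\widehat\cN$ is a quasi-isomorphism. A map $f$ between two such algebras is a quasi-isomorphism iff $Qf$ is.
\end{theorem}
\begin{proof}
By Lemmas~\ref{Q} and \ref{complete-maps}, the first assertion depends only on the homotopy type of $\cN$ and implies the second. So take $\cN$ as in Proposition~\ref{first-model}. For every $n$ we have $\widehat\cN/\cN=F^n/(\cN^+)^n$, hence an exact sequence
\[
H_A^kF^n\to H_A^k(\widehat\cN/\cN)\to H_{BC}^{k+2}\big((\cN^+)^n\big).
\]
Let $n\ge k+4$. The right term vanishes by Corollary~\ref{three}. So does $H_A^k(F^m/F^{m+1})$ for $m\ge n$, and the left term vanishes by Lemma~\ref{approximation}. Hence $\widehat\cN/\cN$ is contractible.
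\end{proof}

The next lemma is an analogue of Sullivan's decomposition of a free cdga into a minimal and a contractible factor \cite{Sul}.

\begin{lemma}[splitting]\label{splitting}
Let $\cN$ be complete. Let $P\subset\cN^+$ be a contractible sub-bicomplex which injects into $Q\cN$, and let $Q\cN=V\oplus P$ as bicomplexes. Then $\cN=\cM\hotimes\hLambda P$ for a complete sub-cbba $\cM$ with $Q\cM=V$. If a map $\cB\to\cN$ of complete cbba's embeds $Q\cB$ in $V$, we can arrange that $\cB\subset\cM$.
\end{lemma}
\begin{proof}
Lift $V$ to a subspace of $\cN^+$ containing the generators of $\cB$, so that $\cN=\hLambda(V\oplus P)$. Let $\iota$ be the continuous derivation of bidegree $(-1,-1)$ which is zero on $V$ and restricts on $P$ to a null-homotopy of the identity. The derivation $Z=[\del,[\delbar,\iota]]$ commutes with $\del,\delbar$ and vanishes on $\cB$. On the associated graded algebra it acts by the scalar $j$ on $\Lambda V\otimes\Lambda^jP$.

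Therefore each $\cN/F^n$ is a finite direct sum of generalized eigenspaces of $Z$. The one for the eigenvalue $0$ is a sub-cbba with associated graded $\Lambda^{<n}V$. The inverse limit $\cM$ of these is a closed sub-cbba containing $\cB$, with associated graded $\Lambda V$. So it is a complete cbba on a new lift of $V$, and $\cM\hotimes\hLambda P\to\cN$ is an isomorphism by Lemma~\ref{complete-maps}.
\end{proof}

\subsection{Complete minimal model}
For complete algebras the role of cofibrancy is played by the conclusion of Lemma~\ref{Q}.

\begin{definition}
A complete cbba $\cM$ is \textbf{admissible} if there is a quasi-isomorphism $\cN\to\cM$, with $\cN$ cofibrant, which induces a quasi-isomorphism $Q\cN\to Q\cM$. A \textbf{complete minimal model} of $\cA$ is an admissible $\cM$ with $Q\cM$ minimal, together with an isomorphism $\cM\simeq\cA$ in the homotopy category of cbba's.
\end{definition}

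If $\cM$ is admissible, then \emph{every} quasi-isomorphism $\cN'\to\cM$ from a cofibrant algebra is a quasi-isomorphism on $Q$. Indeed it lifts through a surjective extension $\cN\otimes\Lambda P\to\cM$, and Lemma~\ref{Q} applies to the lift.

\begin{theorem}[complete model]\label{complete-model}
Let $\cA$ be a Dolbeault connected cbba.
\begin{enumerate}[(i)]
\item (Existence) $\cA$ has a complete minimal model $\cM\cong\hLambda\,\pi(\cA)$.
\item (Uniqueness) Any two complete minimal models are related by an isomorphism of complete cbba's which is compatible, in the homotopy category, with their identifications with $\cA$. Every quasi-isomorphism of complete cbba's between them is an isomorphism.
\end{enumerate}
In particular, two Dolbeault connected cbba's have the same homotopy type iff their complete minimal models are isomorphic.
\end{theorem}
\begin{proof}
Take $\cN\to\cA$ as in Proposition~\ref{first-model} and write $Q\cN=\pi(\cA)\oplus P$. Being projective, $P$ lifts to $\cN^+$. Lemma~\ref{splitting} gives $\widehat\cN=\cM\hotimes\hLambda P$. By Lemma~\ref{complete-maps}, the inclusion $\cM\to\widehat\cN$ and the projection $\widehat\cN\to\cM$ are mutually inverse in the homotopy category. By Theorem~\ref{convergence} the arrows
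\[
\cA\leftarrow\cN\to\widehat\cN\to\cM
\]
are quasi-isomorphisms, and so is $Q\cN\to Q\cM$. This proves (i).

Let $\cM'$ be another complete minimal model. Since $\cN$ is cofibrant and every object is fibrant, the identification $\cN\simeq\cA\simeq\cM'$ is represented by a quasi-isomorphism $\cN\to\cM'$. Extend it to $\widehat\cN$ and restrict to $\cM$. The resulting map $\sigma:\cM\to\cM'$ is compatible with the identifications. By admissibility $Q\sigma$ is a quasi-isomorphism of minimal bicomplexes, so $Q\sigma$ and $\sigma$ are isomorphisms. For an arbitrary quasi-isomorphism $\cM\to\cM'$, apply admissibility to the composite $\cN\to\cM\to\cM'$ and conclude in the same way.
\end{proof}

\begin{corollary}
A pointed connected complex manifold has a complete minimal model iff all its holomorphic functions are constant.
\end{corollary}
\begin{proof}
If they are constant, $\cA_X$ is Dolbeault connected. Otherwise some holomorphic function equals $1$ at the base point and vanishes somewhere. But for a complete cbba, every element of $H_\delbar^{0,0}$ with augmentation $1$ is invertible, by the geometric series.
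\end{proof}

The relative model of \cite[\S2.7]{Hu} requires an Aeppli simply connected source and a $2$-connected map. After completion neither is needed.

\begin{theorem}[relative model]\label{relative-model}
Let $\cB\to\cA$ be any map of Dolbeault connected cbba's, and fix $\cB\leftarrow\cN_\cB\to\cM_\cB$ as in the proof of Theorem~\ref{complete-model}.
\begin{enumerate}[(i)]
\item (Existence) There is an admissible complete $\cE\supset\cM_\cB$, weakly equivalent to $\cA$ under $\cN_\cB$, such that $Q\cM_\cB\to Q\cE$ is injective with minimal cokernel.
\item (Uniqueness) $\cE$ is unique up to an isomorphism fixing $\cM_\cB$.
\end{enumerate}
\end{theorem}
\begin{proof}
Factor $\cN_\cB\to\cA$ as a nilpotent extension $\cN_\cB\to\cN$ followed by a quasi-isomorphism. Write $\widehat\cN_\cB=\cM_\cB\hotimes\hLambda P_\cB$ and $Q\cN/Q\cN_\cB=U\oplus P'$, with $U$ minimal and $P'$ contractible. Lift $P'$ to $\cN^+$. Then $P=P_\cB\oplus P'$ embeds in $Q\cN/Q\cM_\cB$ with cokernel $U$. Being injective, it has a complement in $Q\cN$ containing $Q\cM_\cB$. Lemma~\ref{splitting} gives $\widehat\cN=\cE\hotimes\hLambda P$ with $\cM_\cB\subset\cE$. The projection $\cN\to\cE$ extends $\cN_\cB\to\cM_\cB$, and as before both it and the induced map on $Q$ are quasi-isomorphisms.

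Given another $\cE'$, choose a quasi-isomorphism $\cN\to\cE'$ under $\cN_\cB$. The induced map $\cE\subset\widehat\cN\to\cE'$ fixes $\cM_\cB$ and is a quasi-isomorphism on $Q$. So it is an isomorphism on the minimal cokernels, hence on $Q$, hence an isomorphism.
\end{proof}

\subsection{Connected minimal model}
If $\pi^0(\cA)=0$, the complete minimal model is a connected free cbba. So far it is only joined to $\cA$ by a zig-zag, and we have to show that it maps to $\cA$. The idea is that of the classical fact that a unipotent group with an open orbit in affine space acts transitively.

\begin{theorem}[connected model]\label{connected-model}
A Dolbeault connected cbba $\cA$ has a connected minimal model iff $\pi^0(\cA)=0$. In that case any two minimal models are isomorphic, compatibly up to homotopy with their maps to $\cA$.
\end{theorem}
\begin{proof}
Necessity is clear. Assume $\pi^0(\cA)=0$. Every minimal model is then connected, hence complete and admissible, so uniqueness follows from Theorem~\ref{complete-model}.

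Let $\cN=\Lambda V$ be as in Proposition~\ref{first-model}, with its well-ordered basis. Let $(y_i)_{i<\nu}$ be the basis elements of degree zero in increasing order, where $\nu$ is an ordinal. We construct a quasi-isomorphism $f:\cN\to\cN$ which kills all of them.

By assumption the linear part $V^0\to V^2$ of $\del\delbar$ is injective. Choose a left inverse $v\mapsto\sum_i\rho_i(v)y_i$ of bidegree $(-1,-1)$. Let $P_i$ be a square generated by an element $t_i$ of the same bidegree as $y_i$. On $\cN\otimes\Lambda P_i$ let $\iota_i$ be the derivation with $\iota_iv=\rho_i(v)t_i$ for $v\in V^2$ which kills all other generators, and put
\[
Z_i=[\del,[\delbar,\iota_i]]=\del\delbar\iota_i-\del\iota_i\delbar+\delbar\iota_i\del+\iota_i\del\delbar .
\]
This derivation kills $P_i$ and sends each basis element $v$ into $\Lambda V_{<v}\otimes\Lambda^{\ge1}P_i$. So it is locally nilpotent, and $\exp Z_i$ is a cbba automorphism which is the identity modulo the contractible ideal $(P_i)$. Since $\iota_i$ vanishes in degrees $0$ and $1$,
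\begin{equation}\label{flow}
Z_iy_j=\iota_i\del\delbar y_j\equiv\delta_{ij}t_i\quad\text{modulo the ideal }(y_l: l<j).
\end{equation}

Define cbba maps $f_i:\cN\to\cN$, for $i\le\nu$, by $f_0=\mathrm{id}$ and
\[
f_{i+1}=g_i\circ\exp Z_i|_\cN,
\]
where the cbba map $g_i:\cN\otimes\Lambda P_i\to\cN$ is $f_i$ on $\cN$ and sends $t_i$ to $-f_i(y_i)$. Every element of $\cN$ lies in a sub-cbba generated by finitely many basis elements, on which all but finitely many $Z_i$ vanish. Its image therefore changes at only finitely many steps, and at limit ordinals we take the eventual value. Every $f_i$ induces the identity on $H_{BC}$ and $H_A$.

Suppose $f_i$ kills all $y_j$ with $j<i$. By \eqref{flow} the ideal they generate in $\cN\otimes\Lambda P_i$ is stable under $Z_i$, and $(\exp Z_i)y_i\equiv y_i+t_i$ modulo this ideal. Hence $f_{i+1}$ kills all $y_j$ with $j\le i$. By induction $f=f_\nu$ is as required.

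A monomial whose length exceeds its degree contains some $y_i$, so $f$ kills it. Thus $f$ extends to a cbba map $\widehat f:\widehat\cN\to\cN$. For the complete minimal model $\cM\subset\widehat\cN$, the composite
\[
\cM\subset\widehat\cN\xrightarrow{\ \widehat f\ }\cN\to\widehat\cN\to\cM
\]
is a quasi-isomorphism on $Q$ by Lemma~\ref{Q}, hence an automorphism. So $\cM$ is a retract of $\cN$ and is cofibrant, and $\cM\to\cN\to\cA$ is a quasi-isomorphism.
\end{proof}

\begin{corollary}\label{abelian}
Let $\cA$ be Aeppli connected, and suppose the product $\Lambda^2H_d^1\cA\to H_d^2\cA$ is injective. Then $\cA$ has a unique minimal model, and it is connected. This applies to compact connected complex manifolds with abelian fundamental group or with $b_1\le1$.
\end{corollary}
\begin{proof}
Let $\cN=\Lambda V$ be as above and $J=(\cN^+)^2$. The cdga $(\cN,d)$ is cofibrant, so $H_d^1(Q\cN)$ is the space of degree one generators of its Sullivan minimal model. By hypothesis these are all closed. Hence $H_d^1\cN^+\to H_d^1(Q\cN)$ is onto, and the connecting map $H_d^1(Q\cN)\to H_d^2J$ is zero.

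Let $u\in V^0$ be bihomogeneous with $\del\delbar u\in J$. Then $\del\delbar u=d\delbar u$ is $d$-exact in $J$. As $\ord J\ge2$, Lemma~\ref{two-ends} gives $w\in J^0$ with $\del\delbar(u-w)=0$. Since $H_A^0\cN^+=0$ and $\cN^{-1}=0$, we get $u=w\in J$, so $u=0$. Thus $\pi^0(\cA)=0$.
\end{proof}

\begin{corollary}\label{cofibrancy}
A connected free cbba $\cM$ with $Q\cM$ minimal is cofibrant iff $(\cM,D)$ is a cofibrant cdga for each of the three $D$.
\end{corollary}
\begin{proof}
A cofibrant $\cM$ is a retract of a nilpotent cbba, which is a cofibrant cdga for each $D$. Conversely, let $\cN\to\cM$ be a quasi-isomorphism with $\cN$ nilpotent. It is a quasi-isomorphism of cofibrant cdga's for each $D$, so it is an isomorphism on each $H_DQ$. By Corollary~\ref{three}, $\cM$ is admissible. It is therefore its own complete minimal model, which we have just shown to be cofibrant.
\end{proof}

\begin{example}\label{non-nilpotent}
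Let $\cM$ be free on $\beta,a,\zeta$ of bidegree $(1,0)$ and $\bar\beta,b,\bar\zeta$ of bidegree $(0,1)$, with
\[
d\beta=d\bar\beta=0,\quad d\zeta=\beta(a+b),\quad d\bar\zeta=\bar\beta(a+b),\quad da=-db=\beta\bar\zeta+\bar\beta\zeta .
\]
Up to scaling, these are the equations of a non-nilpotent complex structure on a nilpotent Lie algebra, see \cite{UV}. For $D=\del,\delbar,d$ put $\theta_D=a,\,b,\,a+b$ respectively. Ordering the generators as $\beta,\bar\beta,\theta_D,\zeta,\bar\zeta$, followed by the remaining one, shows that $(\cM,D)$ is cofibrant. So $\cM$ is its own minimal model. It is not nilpotent, since a bihomogeneous element of degree one with differential in $\Lambda(\beta,\bar\beta)$ is a multiple of $\beta$ or $\bar\beta$. By uniqueness, $\cM$ has no nilpotent minimal model.
\end{example}

This phenomenon requires $b_1>0$.

\begin{proposition}
If $\cA$ is Dolbeault connected and $H_d^1\cA=0$, then $\cA$ has a connected nilpotent minimal model.
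\end{proposition}
\begin{proof}
Let $\cN\to\cA$ be a map with $\cN$ connected and nilpotent, and let $C$ be the minimal part of its cone. Say that the map has \emph{level} $k$ if $H_d^{<k}C=0$ and $H_\del^{<k-1}C=H_\delbar^{<k-1}C=0$. The map $\KK\to\cA$ has level $2$. At level $k\ge2$ we have $H_d^1\cN=0$, and $C$ lies in degrees $\ge k-1$ by Lemma~\ref{two-ends}. We pass to level $k+1$ in two steps.

First attach the sub-bicomplex $V$ generated by $(\ker\del+\ker\delbar)\cap C^{k-1}$. It lies in degrees $k-1,k$, and $d:V^{k-1}\to V^k$ is bijective. So in \eqref{triangle}, $S$ is $d$-acyclic and lies in degrees $\ge k$. The new map again has level $k$, and $H_D^{k-1}C\to H_D^{k-1}C'$ is zero. Repeating countably often and taking the union, we reach $\ord C\ge k$.

Next attach the sub-bicomplex $V$ generated by $C^{k-1}$ and by the components of all $d$-cocycles in $C^k$. If $z=\sum z_p$ is such a cocycle, with $z_p$ of first index $p$, then $\del z_p=-\delbar z_{p+1}=d\sum_{i\le p}z_i$. Hence $H_d^{k+1}V=0$, and so $H_d^k(C/V)=0$. Also $C/V$ lies in degrees $\ge k$, and $\ord V\ge k$. Now $S$ is filtered by $\cN^+\otimes V$ and the $\cN\otimes\Lambda^mV$ with $m\ge2$. Thus $\ord S\ge k+1$, and $H_d^{k+1}S=0$ because $H_d^1\cN=0$ and $2k\ge k+2$. By \eqref{triangle} the new map has level $k+1$.

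The union over $k$ is connected and nilpotent, and maps quasi-isomorphically to $\cA$. The generators added between levels $k$ and $k+1$ have degree $\ge k-1$, so the linear part of $\del\delbar$ takes them to degrees $\ge k+1$. At that stage all generators of such degrees belong to the last $V$, which is a minimal quotient of the indecomposables. So this linear part is zero.
\end{proof}

\subsection{\texorpdfstring{Minimal model of a $\del\delbar$-algebra}{Minimal model of a ddbar-algebra}}
A \textbf{$\del\delbar$-algebra} is a cbba whose minimal part, as a bicomplex, has zero differentials. Compact K\"ahler manifolds give examples \cite{DGMS}. Here $\pi^0$ is often nonzero, and we induct on weight instead of degree, in the spirit of Morgan's models with mixed Hodge structure \cite{Mor}.

\begin{theorem}[$\del\delbar$-model]\label{ddbar-model}
Let $\cA$ be a Dolbeault connected $\del\delbar$-algebra.
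\begin{enumerate}[(i)]
\item (Existence) $\cA$ has a nilpotent minimal model $\varphi:\cM\to\cA$ generated in degrees $\ge0$.
\item (Uniqueness) For every minimal model $\varphi':\cM'\to\cA$ there is an isomorphism $\sigma:\cM'\to\cM$ with $\varphi\sigma$ homotopic to $\varphi'$, unique up to homotopy.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $W_n\cA^+$ be the largest sub-bicomplex of $\cA^+$ which vanishes in degrees $>n$. This filtration is exhaustive and multiplicative. The functor $W_n$ commutes with direct sums and takes a square to itself or to zero. So $W_0\cA^+$ is contractible, and $\gr_n\cA^+$ is quasi-isomorphic to $H_A^n\cA^+$ with zero differentials. In particular it has type $(n,n)$.

We construct $\varphi:\cM_n=\Lambda(V_1\oplus\dots\oplus V_n)\to\cA$, where $V_n=\bigoplus_{k=1}^nV_{n,k}$ and $V_{n,k}$ is minimal of type $(n,k)$, hence lies in degrees $k-1,k$. Give $V_n$ weight $n$, and let $W_m$ be the span of the monomials of weight $\le m$; it vanishes in degrees $>m$. Let $\cM_n(k)$ be the subalgebra generated by the $V_{m,l}$ with $m\le n$ and $l\le k$. We require:
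\begin{enumerate}[(a)]
\item $\del$ and $\delbar$ map $V_{n,k}$ into $V_{n,k}+W_n\cM_{n-1}(k)^+$;
\item $\varphi:W_m\cM_n^+\to W_m\cA^+$ is a quasi-isomorphism for $m\le n$.
\end{enumerate}
By (a) each $W_m$ is a sub-bicomplex, so $\varphi$ automatically respects $W$.

Start with $\cM_0=\KK$. Given $\cM_{n-1}$, apply \S\ref{attach} to $K=W_n\cM_{n-1}^+$ and $L=W_n\cA^+$. By (b), $C$ is the minimal part of the cone of $G\to\gr_n\cA^+$, where $G=\gr_n\cM_{n-1}^+$. The bicomplex $G$ has finitely many pieces. Each has at least two factors, hence type $(n,l)$ with $2\le l\le n$. By Lemma~\ref{pure}(ii), $C$ is pure of weight $n$, and $H_dC$ lies in degrees $1,\dots,n$. So $V_n:=C$ decomposes as required. Attaching it gives $W_n\cM_n^+=E$, which proves (b).

For (a), put $K(k)=K\cap\cM_{n-1}(k)$. Each of the finitely many pieces of $K/K(k)$ has a factor $V_{m,l}$ with $m<n$ and $l\ge k+1$. Either it equals this factor, or the second entry of its type is $\ge k+2$. As $V_{n,k}[-1]$ has type $(n,k+1)$, Lemma~\ref{pure}(i) gives
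\[
\Ext^1(V_{n,k},K/K(k))=0 .
\]
So $V_{n,k}$ lifts to a sub-bicomplex of $E/K(k)$. Lifting it further to a subspace of $E$ gives generators satisfying (a).

Put $\cM=\bigcup\cM_n$ and $\cM(k)=\bigcup\cM_n(k)$. By (b), $\varphi$ is a quasi-isomorphism. By (a), the linear part of $\del\delbar$ maps $V_{n,k}$, which lies in degrees $\ge k-1$, into $Q\cM(k)$, which lies in degrees $\le k$. It is therefore zero. This proves (i).

For (ii), cofibrancy gives a quasi-isomorphism $\sigma$ with $\varphi\sigma$ homotopic to $\varphi'$, unique up to homotopy. By Lemma~\ref{Q}, $Q\sigma$ is an isomorphism, so $\sigma$ is injective, and its cokernel is contractible. We show $V_{n,k}\subset\im\sigma$ by induction on $k$, then on $n$, treating the elements of degree $k$ before those of degree $k-1$. Let $v\in V_{n,k}$ be bihomogeneous. By (a) and induction, $\del v,\delbar v\in\im\sigma$. Since the cokernel has no Bott--Chern cohomology, $v-\del\delbar u\in\im\sigma$ for some $u$ of degree $\le k-2$. All generators have degree $\ge0$, so $u\in\cM(k-1)\subset\im\sigma$. Hence $v\in\im\sigma$.
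\end{proof}

\begin{remark}\label{curve}
The quotient $Q\cM(k)/Q\cM(k-1)$ is an iterated extension of the $V_{n,k}$, so its $d$-cohomology lies in degree $k$. It follows that $H_d^k(Q\cM)\cong\bigoplus_nH_d^kV_{n,k}$. The left side is the space of degree $k$ generators of the Sullivan minimal model of $(\cA,d)$. For a compact Riemann surface of positive genus that model is generated in degree one \cite[Ch.~8]{FHT}. Then $V_{n,k}=0$ for $k\ge2$, and $\cM$ is generated in degrees $0$ and $1$.
\end{remark}

\section{Counterexamples}

\subsection{Structure equations}
Both counterexamples come from one system of equations. Let $\cB$ contain closed elements $\alpha,\beta$ of bidegree $(1,0)$ and $\bar\alpha,\bar\beta$ of bidegree $(0,1)$, and an element $h$ of bidegree $(0,0)$ with
\begin{equation}\label{height}
\del\delbar h=\bar\alpha\beta-\alpha\bar\beta .
\end{equation}
Over a general field the bars are only notation. A \textbf{triple} in a cbba over $\cB$ is $\xi=(\theta,\zeta,\bar\zeta)$ with $\theta=a+b$, where $a,\zeta$ have bidegree $(1,0)$, $b,\bar\zeta$ have bidegree $(0,1)$, and
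\[
d\theta=0,\qquad d\zeta=\beta\theta,\qquad d\bar\zeta=\bar\beta\theta .
\]
Triples form a vector space, on which we define a linear map to bidegree $(1,1)$ by
\begin{align*}
\Omega(\xi)&=d(ha)-\del h\,\theta-\alpha\bar\zeta+\bar\alpha\zeta\\
&=h\,da+\delbar h\,a-\del h\,b-\alpha\bar\zeta+\bar\alpha\zeta .
\end{align*}
Its values are closed, since $d\Omega(\xi)=(\del\delbar h+\alpha\bar\beta-\bar\alpha\beta)\theta=0$. For $g$ of bidegree $(0,0)$, $\delta g=(dg,-g\beta,-g\bar\beta)$ is a triple, and the Leibniz rule gives
\begin{equation}\label{gauge}
\Omega(\delta g)=-\del\delbar(hg).
\end{equation}
To \textbf{adjoin a triple along} a closed element $\omega$ of bidegree $(1,1)$ is to form the nilpotent extension by $a,b,\zeta,\bar\zeta$ with $da=-db=\omega$ and with $d\zeta,d\bar\zeta$ as above.

The basic algebraic instance of \eqref{height} is
\[
\cB_0=\Lambda(\beta,\bar\beta,x,\del x,\delbar x),\qquad \del\delbar x=\beta\bar\beta,
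\]
with $\alpha=-\beta/2$, $\bar\alpha=-\bar\beta/2$ and $h=x$.

\subsection{Failure of uniqueness}
\begin{theorem}\label{no-uniqueness}
There are finitely generated, first quadrant, Aeppli connected, nilpotent minimal cbba's $\cM'$ and $\cM''$ which are quasi-isomorphic but not isomorphic.
\end{theorem}
\begin{proof}
Form $\cM$ by adjoining to $\cB_0$, in turn, a closed generator $\omega$ of bidegree $(1,1)$, a triple $\xi_1$ along $\omega$, a triple $\xi_2$ along $\Omega(\xi_1)$, and generators $y,\del y,\delbar y$ with $\del\delbar y=\Omega(\xi_2)$. Let $\cM'$ and $\cM''$ be $\cM\otimes\Lambda(e,e')$, where $e,e'$ have bidegree $(2,2)$, $de=0$, and
\[
de'=\theta_1e\ \text{ in }\cM',\qquad de'=(\theta_1+\theta_2)e\ \text{ in }\cM''.
\]
These algebras are nilpotent and minimal. We have $\cM^0=\KK[x,y]$, and $\cM^2/(\cM^1\cdot\cM^1)$ is the free $\cM^0$-module on $\omega$. In this module, for $r\in\KK[x,y]$,
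\begin{equation}\label{mod-products}
\Omega(\xi_1)\equiv x\omega,\qquad\Omega(\xi_2)\equiv x^2\omega,\qquad\del\delbar r\equiv x^2r_y\,\omega .
\end{equation}
If $\del\delbar r=0$, then $r_y=0$, and the coefficient of $\beta\bar\beta$ gives $r_x=0$. So the algebras are Aeppli connected.

By \eqref{gauge} and the linearity of $\Omega$, the formulas
\[
\omega\mapsto\omega+\Omega(\xi_1),\qquad\xi_1\mapsto\xi_1+\xi_2,\qquad\xi_2\mapsto\xi_2-\delta y,\qquad y\mapsto(1+x)y
\]
define a cbba endomorphism of $\cM$ over $\cB_0$. It extends to a map $\cM'\to\cM''$ fixing $e$ and $e'$. This map is invertible on $Q$, so it is a quasi-isomorphism by Theorem~\ref{convergence}.

Suppose $g:\cM'\to\cM''$ is an isomorphism. It restricts to an automorphism of $\cM$, the subalgebra generated in degrees $\le2$. Modulo the subspace $\cM$, write $g(e)=pe+qe'$ and $g(e')=p'e+q'e'$ with coefficients in $\KK[x,y]$. From $dg(e)=0$ we get $dq=0$ and $dp+q(\theta_1+\theta_2)=0$. As $\theta_1+\theta_2$ is not exact, $q=0$ and $p$ is a constant, which is nonzero because $g(e)\notin\cM$. From $dg(e')=g(\theta_1)g(e)$ we then get
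\[
g(\theta_1)=\lambda(\theta_1+\theta_2)+dr,\qquad\lambda=q'/p\in\KK,\quad r=p'/p .
\]
Apply $d$ to the $(1,0)$-component and use \eqref{mod-products}:
\[
g(\omega)\equiv\big(\lambda(1+x)-x^2r_y\big)\,\omega .
\]
The coefficient must be a unit of $\KK[x,y]$. But its constant term equals its coefficient of $x$, which is impossible for a unit.
\end{proof}

\subsection{Failure of existence}
Given $\cB$ and $h$ as in \eqref{height}, form $\cN(\cB,h)$ by adjoining a closed generator $\omega$, a triple $\xi$ along $\omega$, and $y,\del y,\delbar y$ with
\[
\del\delbar y=\Omega(\xi)=h\omega+\text{products of two elements of degree one}.
\]
At an augmentation $\epsilon$, the linear part of $\del\delbar y$ is $\epsilon(h)\omega$. So $\omega$ contributes to the dual homotopy exactly where $h$ vanishes. We realize this algebra by a manifold on which $h$ is positive.

\begin{theorem}\label{no-existence}
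There is a compact connected complex threefold $X$, a holomorphic family of complex $2$-tori over a curve of genus two, such that $\cA_X$ has no minimal model, whichever point of $X$ is taken as base point.
\end{theorem}
\begin{proof}
\emph{Step 1: the base.} Let $\Sigma$ be the genus two curve $z_2^2=z_1^6+1$. It maps to the elliptic curve $z_2^2=z_1^3+1$ by $(z_1^2,z_2)$ and by $(z_1^{-2},z_2z_1^{-3})$. Write the elliptic curve as $\CC/(\ZZ+\ZZ\tau)$ with $T=\Imag\tau>0$, and lift the two maps to functions $u,v$ on the universal cover $\widetilde\Sigma$. The forms $du,dv$ are nonzero multiples of $z_1dz_1/z_2$ and $dz_1/z_2$. The involution $z_1\mapsto-z_1$ fixes one and negates the other, so $\int_\Sigma du\,d\bar v=0$. Hence, for
\[
\alpha=du/4T,\qquad\beta=dv
\]
and their complex conjugates, \eqref{height} has a real solution $h$ on $\Sigma$. Add a constant so that $h>0$. The function $h+\Imag u\Imag v/T$ on $\widetilde\Sigma$ is harmonic, so it equals $\Imag s$ with $s$ holomorphic.

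For $\gamma\in\pi_1\Sigma$ write $\gamma^*u=u+m_1+m_2\tau$ and $\gamma^*v=v+n_1+n_2\tau$, where $m_i,n_i:\pi_1\Sigma\to\ZZ$ are homomorphisms. Comparing imaginary parts,
\[
\gamma^*s=s+m_2v+n_2u+m_2n_2\tau+r(\gamma)
\]
for a real constant $r(\gamma)$. Composing two deck transformations gives
\[
r(\gamma\gamma')=r(\gamma)+r(\gamma')+m_2(\gamma)n_1(\gamma')+n_2(\gamma)m_1(\gamma'),
\]
so $r$ is a homomorphism modulo $\ZZ$. Now add constants $\lambda_1+\lambda_2\tau$ to $u$ and $\mu_1+\mu_2\tau$ to $v$, with $\lambda_i,\mu_i$ real, keeping $h$. This adds $\lambda_2v+\mu_2u$ and a constant to $s$, and adds $\lambda_2n_1-\lambda_1n_2+\mu_2m_1-\mu_1m_2$ to $r$. The $m_i,n_i$ form a basis of $H^1(\Sigma;\RR)$, so we can arrange that $r$ takes integer values.

\emph{Step 2: the threefold.} Consider the holomorphic maps $\widetilde\Sigma\to\CC^2$
\[
e_0=(0,1),\quad e_1=(1,0),\quad e_2=(\tau,u),\quad e_3=(v,s).
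\]
The first three are independent over $\RR$. The functional $(z,w)\mapsto\Imag w-\Imag u\Imag z/T$ kills them and takes the value $h>0$ on $e_3$. So the $e_j$ span a lattice at every point. Let $\gamma$ act on $\widetilde\Sigma\times\CC^2$ by $(c,z,w)\mapsto(\gamma c,z,w+m_2z)$. Writing $e_j'=e_j(\gamma c)$, it sends $e_0(c),\dots,e_3(c)$ to
\[
e_0',\quad e_1'+m_2e_0',\quad e_2'-m_1e_0',\quad e_3'-n_1e_1'-n_2e_2'+(n_2m_1-r)e_0' .
\]
Thus it preserves the family of lattices. Dividing by the lattices and by $\pi_1\Sigma$ gives a compact complex threefold $X$ fibred in tori over $\Sigma$. (The formulas are those of the Poincar\'e biextension, and $h$ is its height function.)

\emph{Step 3: a triple on $X$.} Define real functions $t_j$ by $(z,w)=\sum t_je_j$. The $\CC^2$-valued form $\sum e_j\,dt_j=d(z,w)-\sum t_j\,de_j$ has type $(1,0)$. It is invariant under the lattices and equivariant under $\pi_1\Sigma$. The functionals $z$ and $w-z\Imag u/T$ are $\pi_1\Sigma$-invariant. Applying them gives $(1,0)$-forms on $X$,
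\[
\zeta=dt_1+\tau\,dt_2+v\,dt_3,\qquad\eta=dt_0+u\,dt_2+s\,dt_3-\frac{\Imag u}{T}\,\zeta .
\]
Put $\theta=dt_3$. Then $\Imag\zeta=T\,dt_2+(\Imag v)\theta$ and $\Imag\eta=h\theta$. So $\theta$ is defined on $X$, and its $(1,0)$-part is $a=\eta/2ih$. Clearly $d\zeta=\beta\theta$, and eliminating $dt_2$ from $d\eta$ gives
\[
d\eta=\frac{d\bar u\,\zeta-du\,\bar\zeta}{2iT}+2i\,\del h\,\theta .
\]
Dividing by $2i$, we see that $(\theta,\zeta,\bar\zeta)$ is a triple with $\Omega=0$.

The inclusion of the sub-cbba $\mathcal{I}=\cA_\Sigma\otimes\Lambda(a,b,\zeta,\bar\zeta)$ in $\cA_X$ is a quasi-isomorphism. Indeed, filter both sides by the number of factors from $\Sigma$. On the associated graded, $D$ becomes the differential along the fibres, and $\mathcal{I}$ consists of the fibrewise translation invariant forms. These are the harmonic forms for the flat fibre metrics in which $a,\zeta$ is a unitary coframe. Their dimension is constant, so the fibrewise Green operators depend smoothly on the point of $\Sigma$. The inclusion is therefore an isomorphism on $H_D$ of the associated graded, and Corollary~\ref{three} applies.

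\emph{Step 4: a nilpotent model.} Fix a point of $X$, with image $c\in\Sigma$. Let $\varphi:\cB\to\cA_\Sigma$ be the model of Theorem~\ref{ddbar-model} at $c$. By Remark~\ref{curve} it is generated in degrees $0$ and $1$. The forms $\alpha,\beta,\bar\alpha,\bar\beta$ lift to a basis of $V_1$. The nonzero element $\bar\alpha\beta-\alpha\bar\beta\in W_2\cB^+$ maps to $\del\delbar(h-h(c))$, and $h-h(c)\in W_2\cA_\Sigma^+$. By condition (b) in that proof, it equals $\del\delbar x$ for some nonzero $x\in(W_2\cB^+)^{0,0}=V_2^{0,0}$. Harmonic functions on $\Sigma$ are constant, so $\tilde h=x+h(c)$ maps to $h$.

Let $\cN=\cN(\cB,\tilde h)$. Using the triple of Step 3, with $\omega\mapsto da$ and $y\mapsto0$, we get maps
\[
\cN\to\cN(\cA_\Sigma,h)\to\mathcal{I}\subset\cA_X .
\]
The first is a quasi-isomorphism: filtering by monomials in the new generators, as in \S\ref{attach}, reduces it to copies of $\varphi$. In $\cN(\cA_\Sigma,h)$ the function $h$ is invertible, so we may replace the generator $\omega$ by $\del\delbar y$. The second map is then the quotient by the ideal generated by the square $P=\langle y,\del y,\delbar y,\del\delbar y\rangle$. The differentials do not increase the word length in $a,b,\zeta,\bar\zeta$. For the resulting finite filtration, the associated graded of this ideal is $\mathcal{I}\otimes\Lambda^{\ge1}P$, which is contractible. So $\cN\to\cA_X$ is a quasi-isomorphism, and $\cN$ is nilpotent.

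\emph{Step 5: the obstruction.} The only generator of $\cN$ of degree $\ge2$ is $\omega$. At the given augmentation, $\del\delbar y=h(c)\omega\ne0$ in $Q\cN$, so $\pi^2(\cA_X)=0$. Suppose $\cM\to\cA_X$ is a minimal model. Then $\cM$ has no generator of degree two, and there is a quasi-isomorphism $f:\cM\to\cN$.

Since $\cN$ has nothing in negative degrees, any assignment of scalars to its generators of bidegree $(0,0)$ defines an augmentation. Choose one, $\epsilon'$, with $\epsilon'(x)=-h(c)$. Augment $\cN$ by $\epsilon'$ and $\cM$ by $\epsilon'f$. Both algebras remain cofibrant, so $f$ induces a quasi-isomorphism on the new indecomposables by Lemma~\ref{Q}. Those of $\cM$ still vanish in degree two. But $\epsilon'(\tilde h)=0$, so $\omega$ is a nonzero Bott--Chern class in those of $\cN$. This is a contradiction.
\end{proof}

\begin{remark}
The augmentation $\epsilon'$ comes from no point of $X$. There are also algebras for which no augmentation helps. Apply the construction $\cN(-,h)$ to $\cB_0$ with $h=x$, and then again with $h=x-1$ and all new bidegrees raised by $(2,2)$. The result is Aeppli connected, as in Theorem~\ref{no-uniqueness}. At an augmentation $\epsilon$ it has $\pi^2\ne0$ iff $\epsilon(x)=0$, and $\pi^6\ne0$ iff $\epsilon(x)=1$. By Lemma~\ref{Q}, a free cofibrant cbba quasi-isomorphic to it has generators in both degrees, so it is minimal for none of its augmentations.
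\end{remark}

\begin{problem}
Does every compact complex surface have a polynomial minimal model? Theorem~\ref{ddbar-model} and Corollary~\ref{abelian} leave open only the non-K\"ahler surfaces with $b_1\ge3$.
\end{problem}

\section{Application to formality}

A cbba is \textbf{formal} if it is weakly equivalent, as an augmented cbba, to one with zero differentials. Following Sullivan's criterion for cdga's \cite[\S12]{Sul}, Hu \cite[\S3.2]{Hu} proves the equivalence of (i) and (ii) below for nilpotent minimal algebras with $H_A^1=0$, under finiteness assumptions.

\begin{theorem}\label{formality}
Let $\cA$ be Dolbeault connected, and let $\lambda\in\KK^\times$ not be a root of unity. The following are equivalent.
\begin{enumerate}[(i)]
\item $\cA$ is formal.
\item $\cA$ has a minimal model with an action of $\GG_m\times\GG_m$, in which $(s,t)$ acts by $s^pt^q$ on $H_{BC}^{p,q}$ and $H_A^{p,q}$.
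\item Some automorphism of the complete minimal model of $\cA$ acts by $\lambda^n$ on $H_{BC}^n$ and $H_A^n$ for every $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). We may suppose that $\cA$ has zero differentials, so that its bigrading is a multiplicative grading by sub-bicomplexes. Every choice in the proof of Theorem~\ref{ddbar-model} can be made homogeneous for this extra grading, which gives (ii). To pass from (ii) to (iii), take $s=t=\lambda$ and complete.

Assume (iii). Replace $\cA$ by its complete minimal model, and let $\sigma$ be the automorphism. The maps $\del,\delbar:H_A^n\to H_{BC}^{n+1}$ commute with $\sigma$, so they vanish, and $\cA$ is a $\del\delbar$-algebra. Take $\varphi:\cM\to\cA$ and $W$ from the proof of Theorem~\ref{ddbar-model}.

We first lift $\sigma$ to an endomorphism of $\cM$ preserving $W$. Choose contractible bicomplexes $P_n$ mapping onto $W_n\cA^+$ for $n\ge1$, give $P_n$ weight $n$, and put $\widetilde\cM=\cM\otimes\Lambda(\bigoplus P_n)$. Each $W_n\widetilde\cM^+\to W_n\cA^+$ is onto, and its kernel is contractible, hence injective. So a lift of $\sigma\varphi$ defined on $W_n\cM_{n-1}^+$ extends to $W_n\cM_n^+$. Inductively we get a filtered cbba map $\cM\to\widetilde\cM$ lifting $\sigma\varphi$. Projecting to $\cM$ gives a filtered endomorphism $\psi$ which acts by $\lambda^n$ on $H_A(\gr_n\cM)=H_A^n\cA$.

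We claim that $\psi-\lambda^n$ is nilpotent on $\gr_n\cM$. By induction and multiplicativity, it is nilpotent on the sub-bicomplex $G$ of decomposables, and the quotient by $G$ is $V_n$. The exact sequence
\[
H_A(\gr_n\cM)\to H_AV_n\to H_{BC}G
\]
shows that it is nilpotent on $H_AV_n=V_n/R$, where $R=\im\del+\im\delbar$. An endomorphism of the minimal bicomplex $V_n$ with image in $R$ kills $R$, so has square zero. The claim follows.

The scalars $\lambda^n$ are distinct. Hence the generalized eigenspaces of $\psi$ split $W$, compatibly with products and differentials, and $\cM\cong\bigoplus_n\gr_n\cM$ as cbba's. Now $\gr_n\cM$ vanishes in degrees $>n$, and its minimal part lies in degree $n$. So the projections
\[
\gr_n\cM\to(\gr_n\cM)^n/(\im\del+\im\delbar)
\]
are quasi-isomorphisms. Their kernels form an ideal, because elements of $(\gr_n\cM)^n$ are closed. Thus $\cM$ maps quasi-isomorphically to a cbba with zero differentials.
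\end{proof}

\end{document}
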